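\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\cb}{\overline{\chi}}
\newcommand{\pb}{\overline{\psi}}
\newcommand{\Ft}{\widetilde{F}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Complex twists at the central point]{Complex twists of automorphic
$L$-functions at the central point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a primitive character $\chi$ which is not real, and let $f$ run over the
primitive forms of weight $2$ and large prime level. We give a short proof of
Bui's theorem on the nonvanishing of $L^{(k)}(f.\chi,\frac12)$, with better
constants. The proportion of nonzero values is at least $\frac12$ for $k=0$, and
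at least $1-\frac{1}{32k^2}+O(k^{-4})$ for $k\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

Central values of $L$-functions are expected to vanish only rarely, unless the
functional equation forces them to. Mollified moments confirm this for a positive
proportion of the members of many families. Raising the proportion usually calls
for a more elaborate mollifier and a longer calculation. We consider a family in
which it can be raised with a shorter one.

Let $q$ be prime, and let $S_2^*(q)$ be the set of primitive cusp forms of weight
$2$ for $\Gamma_0(q)$, so that $|S_2^*(q)|=q/12+O(1)$. The normalised Hecke
eigenvalues $\lambda_f(n)$ are real, with $|\lambda_f(p)|\leq2$ and
$\lambda_f(q)=\pm q^{-1/2}$. Fix a primitive character $\chi$ modulo $D$ which is
\emph{nonquadratic}, meaning that $\chi^2$ is not principal, and take $q>D$. We put
\[
L(f.\chi,s)=\sum_{n\geq1}\frac{\chi(n)\lambda_f(n)}{n^s},\qquad
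Q=\frac{qD^2}{4\pi^2},\qquad \gamma(s)=Q^{s/2}\Gamma(1+s).
\]
The function $\gamma(s)L(f.\chi,\frac12+s)$ is entire, and
\begin{equation}\label{fe}
\gamma(s)L(f.\chi,\tfrac12+s)=\varepsilon_{f.\chi}\gamma(-s)L(f.\cb,\tfrac12-s),
\qquad
\varepsilon_{f.\chi}=\sqrt q\lambda_f(q)\frac{\chi(q)\tau(\chi)^2}{D},
\end{equation}
where $\tau(\chi)$ is the Gauss sum. We are interested in
\[
p_{k,\chi}=\liminf_{q\to\infty}
\frac{\big|\{f\in S_2^*(q):L^{(k)}(f.\chi,\frac12)\neq0\}\big|}{|S_2^*(q)|}.
\]

Duke \cite{D} found $\gg q(\log q)^{-2}$ forms with $L(f.\chi,\frac12)\neq0$. For
the untwisted family, positive proportions were obtained in \cite{V,KM,IS,KMV}.
For nonquadratic $\chi$ the classical mollifier leads to $p_{0,\chi}\geq\frac13$.
By adding a second piece, built from $\mu*\log$, Bui \cite[Theorem 1.1]{B} proved
that $p_{k,\chi}\geq1-\frac1{16k^2}+O(k^{-4})$, with the bounds $0.3411$,
$0.7553$, $0.9085$, $0.9643$ for $k=0,1,2,3$. The following result contains his.

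\begin{theorem}\label{main}
For every fixed primitive nonquadratic $\chi$ we have $p_{0,\chi}\geq\frac12$ and,
for $k\geq1$,
\[
p_{k,\chi}\geq\bigg\{\frac34+\frac{k}{2\sqrt{4k^2-1}}
\coth\bigg(\frac k2\sqrt{\frac{2k+1}{2k-1}}\bigg)\bigg\}^{-1}
=1-\frac1{32k^2}+O(k^{-4}).
\]
In particular $p_{1,\chi}\geq0.86$, $p_{2,\chi}\geq0.9519$ and
$p_{3,\chi}\geq0.9817$.
\end{theorem}

The proof is simpler than that of \cite{B} in three places.

First, there is no $\mu*\log$ piece. We use the classical mollifier and take the
\emph{real part} of the mollified value, which halves its variance. For $k=0$ this
is the twisted mollifier of Michel and VanderKam \cite{MV}, which goes back to
Soundararajan \cite{S}; see \cite{CM} for its optimality in the Dirichlet family,
and \cite{WW} for a harmonic proportion $\frac12$ obtained with it on
$\mathrm{GL}_3$. In \cite{MV} the root numbers force the mollifier to be
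shortened. Here they cost nothing, because $\varepsilon_{f.\chi}^2$ does not
depend on $f$.

Second, we multiply the two $L$-functions together, and the two mollifiers
together, before applying the Petersson formula. The off-diagonal terms then form
a bilinear sum, which is bounded by Cauchy's inequality. This replaces the
estimate for sums of Kloosterman sums quoted in \cite[Lemma 3.3]{B}. All the main
terms come from a single Euler product, whose arithmetical factor never has to be
computed.

Third, we remove the harmonic weight from the final count of forms, and not from
the moments. No moment is evaluated twice, and a short direct argument replaces
the lemma of Kowalski and Michel \cite{KM} quoted in \cite[Lemma 9.1]{B}.

\begin{remark}
\begin{enumerate}
\item Beyond the facts above, the inputs are the Petersson formula, Weil's bound,
$L(1,\chi^2)\neq0$, the Rankin--Selberg formula for the Petersson norm, and the
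convexity bound for the symmetric square.
\item Several other devices are borrowed. Lemma \ref{transfer} is the argument
behind the large sieve of Duke, Friedlander and Iwaniec \cite{DFI}, in its easiest
range. The random model is that of Cogdell and Michel \cite{CoM}. Mollified
moments are written as integrals of ratios as in Conrey and Snaith \cite{CS}, and
the contours are moved as in Young \cite{Y} and \cite{B}. The smooth cutoff, which
avoids zero-free regions, is used as in Green and Tao \cite[Appendix D]{GT}.
\item Using a separate zero-density estimate, Bui \cite[Section 10]{B} shows that
the average analytic rank is at most $\sum_{k\geq0}(1-p_{k,\chi})+o(1)$. We do not
reprove that inequality. Theorem \ref{main} lowers the resulting bound from
$1.0656$ to $0.73$.
\end{enumerate}
\end{remark}

\subsection{Notation}

We write $\LL=\log Q$, $\alpha=a/\LL$ and $\beta=b/\LL$. The letters
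$\psi,\psi_i,\chi_i$ stand for elements of $\{\chi,\cb\}$, products of characters
are taken modulo $D$, and
\[
L_\psi(s)=L(f.\psi,\tfrac12+s).
\]
The divisor function is $d(n)$. The constant $\varepsilon>0$ may be taken as small
as we please and need not be the same at each occurrence. The prime $q$ is large,
and $o(1)$ refers to $q\to\infty$ with all other data fixed.

\section{A one-piece mollifier}

Fix $0<\theta<\frac12$ and a smooth real function $F$ with compact support in
$(-\infty,\theta]$ and $F(0)=1$. Let $\mu_f$ be the Dirichlet inverse of
$\lambda_f$. For $n<q$ we have $\mu_f(n)=\mu(m)\lambda_f(m)$ if $n=ml^2$ with $ml$
squarefree, and $\mu_f(n)=0$ otherwise. Our mollifier is the truncation of
$1/L_\psi(0)$ given by
\[
M_\psi=\sum_{n\geq1}\frac{\mu_f(n)\psi(n)}{\sqrt n}F\Big(\frac{\log n}{\LL}\Big).
\]

\subsection{Setting up}

Let $w_f=1/(4\pi(f,f))$, where $(f,f)$ is the Petersson inner product on
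$\Gamma_0(q)\backslash\mathbb H$. We write $\sum^h_f$ for the sum over $S_2^*(q)$
with the weights $w_f$.

We shall compare this average with a random model. Let the $\lambda(p)$, for all
primes $p$, be independent random variables with the Sato--Tate law
$\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$, and define $\lambda(n)$ by
\[
\sum_{n\geq1}\lambda(n)n^{-s}=\prod_p\big(1-\lambda(p)p^{-s}+p^{-2s}\big)^{-1}.
\]
Then $|\lambda(n)|\leq d(n)$, and $\E[\lambda(m)\lambda(n)]=\delta_{m,n}$ by the
orthonormality of the Chebyshev polynomials. Inside an expectation, $M_\psi$ and
$L_\psi(s)$, for $\re s>\frac12$, are formed with $\lambda$ in place of
$\lambda_f$.

Let $\phi$ be a real polynomial in finitely many of the $\lambda(p)$, independent
of $q$, and let $\phi_f$ be its value at the $\lambda_f(p)$. It will serve in
Section 6 to cancel the weight $w_f$. We need the moments
\[
I(\alpha)=\sumh_f\phi_fL_\chi(\alpha)M_\chi,\qquad
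J_\psi(\alpha,\beta)=\sumh_f\phi_fL_\chi(\alpha)L_\psi(\beta)M_\chi M_\psi.
\]

\begin{lemma}\label{first}
Uniformly for $|a|=1$ we have $I(\alpha)=\E[\phi]+o(1)$.
\end{lemma}

\begin{lemma}\label{second}
Uniformly for $|a|=1$ and $|b|=2$ we have $J_\chi(\alpha,\beta)=\E[\phi]+o(1)$ and
\[
J_{\cb}(\alpha,\beta)=\E[\phi]\bigg(1+\int_0^1e^{-(a+b)t}dt
\int_0^\infty(F'+aF)(F'+bF)\,dx\bigg)+o(1).
\]
\end{lemma}

These are proved in Sections 4 and 5, and the theorem follows in Section 6.

\section{Auxiliary lemmas}

\subsection{Comparison with the model}

There are no cusp forms of weight $2$ and level $1$, so the Petersson formula
\cite[Chapter 14]{IK} reads
\begin{equation}\label{pet}
\sumh_f\lambda_f(m)\lambda_f(n)=\delta_{m,n}
-2\pi\sum_{q\mid c}\frac{S(m,n;c)}{c}J_1\Big(\frac{4\pi\sqrt{mn}}{c}\Big).
\end{equation}
Weil's bound $|S(m,n;c)|\leq d(c)(m,n)^{1/2}c^{1/2}$ and the estimate
$J_1(x)\ll x^{1/2+2\varepsilon}$ give
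\begin{equation}\label{weil}
\sumh_f\lambda_f(m)\lambda_f(n)=\delta_{m,n}
+O\big((m,n)^{1/2}(mn)^{1/4+\varepsilon}q^{-1}\big).
\end{equation}
In particular $\sum^h_f1=1+o(1)$.

By a \emph{sum of length $N$} we mean an expression $\sum_{n\leq N}c_n\lambda(n)$,
or the same with $\lambda_f$, where the numbers $c_n\ll q^\varepsilon n^{-1/2}$ do
not depend on $f$. The Hecke relation
$\lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2)$ holds in the model, and it
holds for $\lambda_f$ when $mn<q^2$. So if the numbers
$c_{m,n}\ll q^\varepsilon(mn)^{-1/2}$ are supported on $mn\leq N<q^2$, then in both
settings
\begin{equation}\label{hecke}
\sum_{m,n}c_{m,n}\lambda(m)\lambda(n)
=\sum_{l\leq N}\lambda(l)\sum_{mn=l}\sum_dc_{dm,dn},
\end{equation}
which is a sum of length $N$. Now $\phi$ is a sum of bounded length and $M_\psi$ is
a sum of length $Q^\theta$. Hence $\phi M_\chi$ and $\phi M_\chi M_\psi$ are sums
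of length $O(q^{2\theta})$. Trivially they are $O(q)$.

\begin{lemma}\label{transfer}
If $P_1$ and $P_2$ are sums of lengths $N_1=q^{1+\varepsilon}$ and
$N_2\ll q^{2\theta}$, then
\[
\sumh_fP_1P_2=\E[P_1P_2]+O(q^{\theta-1/2+\varepsilon}).
\]
\end{lemma}

\begin{proof}
The term $\delta_{m,n}$ in \eqref{pet} gives $\E[P_1P_2]$. For any vector
$x=(x_m)_{m\leq N}$,
\[
\sum_{h\bmod c}\Big|\sum_mx_me\Big(\frac{hm}c\Big)\Big|^2
=c\sum_{r\bmod c}\Big|\sum_{m\equiv r}x_m\Big|^2\leq(c+N)\|x\|_2^2.
\]
On opening the Kloosterman sum, Cauchy's inequality therefore shows that for
$c\geq q$,
\begin{equation}\label{bil}
\sum_{m\leq N_1}\sum_{n\leq N_2}x_my_nS(m,n;c)\ll cq^\varepsilon\|x\|_2\|y\|_2.
\end{equation}
As $\theta<\frac12$, we may assume that $2\pi\sqrt{N_1N_2}\leq q$. We apply
\eqref{bil} to each term of the series
\[
J_1\Big(\frac{4\pi\sqrt{mn}}c\Big)=\sum_{j\geq0}\frac{(-1)^j}{j!(j+1)!}
\Big(\frac{2\pi\sqrt{N_1N_2}}c\Big)^{2j+1}
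\Big(\frac m{N_1}\Big)^{j+1/2}\Big(\frac n{N_2}\Big)^{j+1/2}.
\]
The coefficient vectors of $P_1$ and $P_2$ have norm $O(q^\varepsilon)$, so the
modulus $c$ contributes $\ll q^\varepsilon\sqrt{N_1N_2}/c$. The sum of this over
the multiples $c\leq q^{10}$ of $q$ is $\ll q^{\theta-1/2+\varepsilon}$. By Weil's
bound and $J_1(x)\ll x$, the moduli $c>q^{10}$ contribute
$\ll N_1N_2^{3/2}q^{-5+\varepsilon}\ll q^{-2}$.
\end{proof}

\subsection{Ratios in the model}

Let $r\in\{1,2\}$. For $u_i,z_i$ with real parts greater than $\frac12$, put
\[
R(u;z)=\E\bigg[\phi\prod_{i\leq r}\frac{L_{\chi_i}(u_i)}{L_{\psi_i}(z_i)}\bigg].
\]
The next lemma continues $R$ meromorphically.

\begin{lemma}\label{euler}
There is a function $A$, independent of $q$, which is holomorphic and bounded where
all the variables have real part greater than $-\frac15$, such that
\[
R(u;z)=A(u;z)\frac{\prod_{i<j}L(1+u_i+u_j,\chi_i\chi_j)
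\prod_{i\leq j}L(1+z_i+z_j,\psi_i\psi_j)}{\prod_{i,j}L(1+u_i+z_j,\chi_i\psi_j)}.
\]
\end{lemma}

\begin{proof}
With $x_i=\chi_i(p)p^{-1/2-u_i}$ and $y_i=\psi_i(p)p^{-1/2-z_i}$, the Euler factor
of the ratio at $p$ is
\[
\prod_{i\leq r}\frac{1-\lambda(p)y_i+y_i^2}{1-\lambda(p)x_i+x_i^2}.
\]
In the stated region $|x_i|,|y_i|\leq p^{-3/10}$, so this is holomorphic and
bounded. That deals with the finitely many primes occurring in $\phi$. By
independence, each other prime contributes the expectation of its own factor. The
law of $\lambda(p)$ is even and $\E[\lambda(p)^2]=1$, so this expectation is
\[
1+\sum_{i<j}x_ix_j+\sum_{i\leq j}y_iy_j-\sum_{i,j}x_iy_j+O(p^{-6/5}).
\]
The Euler factor of the quotient of Dirichlet $L$-functions has the same
expansion. Hence the factor of $A$ at $p$ is $1+O(p^{-6/5})$.
\end{proof}

Since $L(s,\chi^2)$ and $L(s,\cb^2)$ are holomorphic and nonzero at $s=1$, only
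principal characters produce zeros or poles of the quotient near the origin. Thus
$R=H\rho$, where $H$ is independent of $q$ and holomorphic near the origin, and
$\rho$ is as follows in the three cases that we need.
\begin{enumerate}
\item[(i)] If all the characters equal $\chi$, then $\rho=1$.
\item[(ii)] If $(\chi_1,\chi_2)=(\psi_1,\psi_2)=(\chi,\cb)$, then
$\rho=\dfrac{(u_1+z_2)(u_2+z_1)}{(u_1+u_2)(z_1+z_2)}$.
\item[(iii)] If $\chi_1=\chi_2=\cb$ and $\psi_1=\psi_2=\chi$, then
$\rho=\prod_{i,j}(u_i+z_j)$.
\end{enumerate}
In cases (i) and (ii) we have $R(u;u)=\E[\phi]$ and $\rho(u;u)=1$ identically, and
therefore $H(0)=\E[\phi]$.

\subsection{The Mellin transform of the cutoff}

The function $\Ft(z)=\LL\int_{\mathbb R}F(x)Q^{xz}dx$ is entire. Integration by
parts and Fourier inversion give, for any $B>0$ and any real $c$,
\begin{equation}\label{mellin}
\Ft(z)\ll_B\frac{\LL Q^{\theta\re z}}{(1+\LL|z|)^B}\quad(\re z\geq0),\qquad
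F(x)=\frac1{2\pi i}\int_{(c)}\Ft(z)Q^{-xz}dz.
\end{equation}
Consequently
\begin{equation}\label{moll}
M_\psi=\frac1{2\pi i}\int_{(1)}\frac{\Ft(z)}{L_\psi(z)}dz.
\end{equation}

\begin{lemma}\label{limit}
Let $u_i=a_i/\LL$ with $|a_i|\leq2$, and with $|a_1+a_2|\geq1$ if $r=2$. The
integral
\[
\mathscr R(u)=\frac1{(2\pi i)^r}\int_{\re z_i=c}R(u;z)\prod_{i\leq r}\Ft(z_i)\,dz_i
\]
does not depend on $c\geq3/\LL$. Uniformly in the $a_i$, it equals $\E[\phi]+o(1)$
in case \emph{(i)},
\[
\frac{\E[\phi]}{a_1+a_2}\int_0^\infty(F'-a_1F)(F'-a_2F)\,dx+o(1)
\]
in case \emph{(ii)}, and $o(1)$ in case \emph{(iii)}.
\end{lemma}

\begin{proof}
A Dirichlet $L$-function and its reciprocal are $O(\LL)$ for $\re s\geq1+1/\LL$.
Also $L(1+u_1+u_2,\chi_1\chi_2)\ll\LL$. So $R$ is holomorphic in $z$ and
$\ll\LL^{O(1)}$ for $\re z_i\geq3/\LL$, and we may take $c=3/\LL$.

On these lines $\rho\ll\prod_i(1+\LL|z_i|)^2$, with an extra factor $\LL^{-4}$ in
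case (iii). By \eqref{mellin}, the integral of $|\rho\prod_i\Ft(z_i)|$ is $O(1)$,
and is $o(1)$ in case (iii). Again by \eqref{mellin}, the range where some
$|z_i|>\LL^{-1/2}$ contributes $o(1)$ both to this integral and to $\mathscr R(u)$.
Elsewhere $H=H(0)+O(\LL^{-1/2})$. We may therefore replace $R$ by $H(0)\rho$, with
an error $o(1)$.

This settles case (iii), and also case (i), since $F(0)=1$. In case (ii) we insert
$(z_1+z_2)^{-1}=\LL\int_0^\infty Q^{-x(z_1+z_2)}dx$ and use
\[
\frac{\LL}{2\pi i}\int_{(c)}(u_i+z)\Ft(z)Q^{-xz}dz=a_iF(x)-F'(x).\qedhere
\]
\end{proof}

\section{Evaluating $I(\alpha)$}

Let $X=Q^{1/2+\varepsilon}$ and
\[
T=\frac1{2\pi i}\int_{(1)}\gamma(\alpha+s)L_\chi(\alpha+s)X^s\frac{ds}s.
\]
A shift to $\re s=-B$, with $B$ large, and \eqref{fe} show that
$T=\gamma(\alpha)L_\chi(\alpha)+O(q^{-10})$. On the other hand, expanding the
Dirichlet series gives
\[
T=\sum_{n\geq1}\frac{\chi(n)\lambda_f(n)}{n^{1/2+\alpha}}W(n),\qquad
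W(n)\ll_B(Q^{1+\varepsilon}/n)^B\quad\text{for every }B>0,
\]
where the bound comes from the line $\re s=B$. Taking $B$ small for the initial
terms and large for the tail, we see that $T$ is a sum of length
$q^{1+\varepsilon}$ up to $O(q^{-10})$. The same holds in the model. Lemma
\ref{transfer} and \eqref{moll} now yield
\[
\gamma(\alpha)I(\alpha)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}
\gamma(\alpha+s)X^sR(\alpha+s;z)\Ft(z)\,dz\frac{ds}s+o(1),
\]
with $R$ as in case (i) and $r=1$.

Move $z$ to $\re z=\frac1{10}+\frac3\LL$, and then $s$ to $\re s=-\frac1{10}$.
Throughout, $\re(\alpha+s+z)\geq1/\LL$, so by Lemma \ref{euler} the only pole
crossed is $s=0$. By \eqref{mellin} and the decay of the gamma function, the new
integral is $\ll\LL^{O(1)}Q^{-(1-\theta)/10}$. The residue is
$\gamma(\alpha)\mathscr R(\alpha)$. Since $|\gamma(\alpha)|\asymp1$, Lemma
\ref{first} follows from Lemma \ref{limit}.

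\section{Evaluating $J_\psi(\alpha,\beta)$}

\subsection{Reduction to a contour integral}

In this subsection we assume only that $|a|,|b|\leq2$ and $|a+b|\geq1$. Let
$G(s)=1-4s^2/(\alpha+\beta)^2$ and
\[
T_{\chi_1,\chi_2}(\alpha,\beta)=\frac1{2\pi i}\int_{(1)}
\gamma(\alpha+s)\gamma(\beta+s)L_{\chi_1}(\alpha+s)L_{\chi_2}(\beta+s)
G(s)\frac{ds}s.
\]
Shifting to $\re s=-1$, applying \eqref{fe} and changing $s$ to $-s$, we get
\begin{equation}\label{afe}
\gamma(\alpha)\gamma(\beta)L_\chi(\alpha)L_\psi(\beta)
=T_{\chi,\psi}(\alpha,\beta)+\eta_\psi T_{\pb,\cb}(-\beta,-\alpha),
\end{equation}
where $\eta_\psi=\varepsilon_{f.\chi}\varepsilon_{f.\psi}$. Because
$q\lambda_f(q)^2=1$, the number $\eta_\psi$ is independent of $f$ for both choices
of $\psi$. It has modulus $1$, and $\eta_{\cb}=1$.

Expanding the Dirichlet series gives
\[
T_{\chi_1,\chi_2}(\alpha,\beta)=\sum_{m,n\geq1}
\frac{\chi_1(m)\chi_2(n)\lambda_f(m)\lambda_f(n)}{m^{1/2+\alpha}n^{1/2+\beta}}
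W_{\alpha,\beta}(mn),
\]
where $W_{\alpha,\beta}(x)\ll_B\LL^2(Q/x)^B$ for every $B>0$. By \eqref{hecke},
this is a sum of length $q^{1+\varepsilon}$ up to $O(q^{-10})$, and likewise in the
model. So by Lemma \ref{transfer} and \eqref{moll}, the average
$\sum^h_f\phi_fT_{\chi_1,\chi_2}(\alpha,\beta)M_\chi M_\psi$ equals
\[
\frac1{(2\pi i)^3}\iiint\gamma(\alpha+s)\gamma(\beta+s)G(s)
R(\alpha+s,\beta+s;z)\Ft(z_1)\Ft(z_2)\,dz_1dz_2\frac{ds}s+o(1).
\]
Here all three lines have real part $1$, and $(\psi_1,\psi_2)=(\chi,\psi)$.

Move $z_1,z_2$ to real part $\frac1{10}+\frac3\LL$, and then $s$ to
$\re s=-\frac1{10}$. All the Dirichlet $L$-functions in Lemma \ref{euler} keep
arguments of real part at least $1+1/\LL$, except
$L(1+\alpha+\beta+2s,\chi_1\chi_2)$. That factor grows at most polynomially in $s$,
and its possible pole is a zero of $G$. So again only the pole $s=0$ is crossed.
The new integral is $\ll\LL^{O(1)}Q^{-(1-2\theta)/10}=o(1)$, and we obtain
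\begin{equation}\label{red}
\sumh_f\phi_fT_{\chi_1,\chi_2}(\alpha,\beta)M_\chi M_\psi
=\gamma(\alpha)\gamma(\beta)\mathscr R(\alpha,\beta)+o(1).
\end{equation}

\subsection{Deduction of Lemma \ref{second}}

We apply \eqref{red} and Lemma \ref{limit} to the two terms of \eqref{afe}, noting
that $\gamma(\alpha)=e^{a/2}+o(1)$. If $\psi=\chi$, the first term is in case (i)
and the second in case (iii), so $J_\chi(\alpha,\beta)=\E[\phi]+o(1)$. If
$\psi=\cb$, both are in case (ii), so $J_{\cb}(\alpha,\beta)$ equals
\[
\frac{\E[\phi]}{a+b}\int_0^\infty
\Big((F'-aF)(F'-bF)-e^{-a-b}(F'+aF)(F'+bF)\Big)dx+o(1).
\]
Since $\int_0^\infty FF'\,dx=-\frac12$, we have
\[
\int_0^\infty(F'-aF)(F'-bF)\,dx=a+b+\int_0^\infty(F'+aF)(F'+bF)\,dx,
\]
and the lemma follows.

\section{Proof of Theorem \ref{main}}

\subsection{Removing the harmonic weight}

Let $Z_f(s)=\sum_n\lambda_f(n^2)n^{-s}$. The Rankin--Selberg formula
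\cite[Lemma 2.5]{ILS} states that $4\pi(f,f)=\frac{q^2-1}{12q}Z_f(1)$. Hence
$Z_f(1)>0$ and
\begin{equation}\label{rs}
|S_2^*(q)|^{-1}=\big(1+O(q^{-1})\big)w_fZ_f(1).
\end{equation}
The function $(1-q^{-2s})\zeta(2s)Z_f(s)$ is the symmetric square $L$-function of
$f$, which is entire and has conductor $q^2$. By the convexity bound
\cite[Chapter 5]{IK},
\begin{equation}\label{convex}
Z_f(s)\ll q^{1/4+\varepsilon}|s|\qquad(\re s\geq\tfrac34).
\end{equation}

Like Kowalski and Michel \cite{KM}, we approximate $Z_f(1)$ by a short sum. The
estimate \eqref{weil} controls the terms $n\leq q^{1-\delta}$, and \eqref{convex}
disposes of the terms $n>q^{1+\delta}$. We bridge the gap with the logarithmic
convolution identity familiar from the work of Wirsing and Hal\'asz on
multiplicative functions. Write $\|Y_f\|^2=\sum^h_f|Y_f|^2$.

\begin{lemma}\label{weight}
Let $0<\delta\leq\frac1{10}$. There is a polynomial $\phi$, depending only on
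$\delta$ and nonnegative when its variables lie in $[-2,2]$, such that
$\|Z_f(1)-\phi_f\|\ll\delta$ for all $q\geq q_0(\delta)$. The implied constant is
absolute.
\end{lemma}

\begin{proof}
Put $x_0=q^{1-\delta}$, $x_1=q^{1+\delta}$ and
\[
S_f(x)=\sum_{n\leq x}\lambda_f(n^2),\qquad\sigma(x)=\frac{\|S_f(x)\|}{x},\qquad
K=\sup_{x_0\leq x\leq x_1}\sigma(x).
\]
From \eqref{weil} and $\sum_{m,n\leq x}(m,n)\ll x^{2+\varepsilon}$ we get
$\sigma(x)^2\leq x^{-1}+O(x^{1+\varepsilon}/q)$. So for large $q$,
\begin{equation}\label{short}
\sigma(x)\leq x^{-1/2}+q^{-\delta/3}\qquad(1\leq x\leq x_0).
\end{equation}

If $p\neq q$ and $\lambda_f(p)=2\cos\vartheta$, the Euler factor of $Z_f$ at $p$ is
\[
\frac{1+p^{-s}}{(1-e^{2i\vartheta}p^{-s})(1-e^{-2i\vartheta}p^{-s})},
\]
and at $q$ it is $(1-q^{-1-s})^{-1}$. Hence the coefficients $\Lambda_f(n)$ of
$-Z_f'/Z_f$ satisfy $|\Lambda_f|\leq3\Lambda$, where $\Lambda$ is the von Mangoldt
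function. Summing the coefficients of $-Z_f'=(-Z_f'/Z_f)Z_f$ up to $x$ gives
\[
S_f(x)\log x=\int_1^xS_f(t)\frac{dt}t+\sum_{n\leq x}\Lambda_f(n)S_f(x/n).
\]
By the triangle inequality,
\[
\sigma(x)\log x\leq\frac1x\int_1^x\sigma(t)\,dt
+3\sum_{n\leq x}\frac{\Lambda(n)}n\sigma(x/n).
\]
Let $x_0\leq x\leq x_1$. The first term on the right is at most $K+2$. By
\eqref{short} and Chebyshev's estimate, the terms with $x/n\leq x_0$ contribute
$O(1)$. The others have $n<q^{2\delta}$, so by Mertens' estimate they contribute at
most $K(6\delta\log q+O(1))$. Taking the supremum over $x$, we find that
\[
(1-\delta)K\log q\leq K\big(6\delta\log q+O(1)\big)+O(1).
\]
As $7\delta\leq\frac7{10}$, it follows that $K\ll1/\log q$. With $y=\delta^{-2}$,
this and \eqref{short} give, for large $q$,
\begin{equation}\label{int}
\int_{y/2}^{x_1}\sigma(x)\frac{dx}x
\ll y^{-1/2}+q^{-\delta/3}\log q+K\delta\log q\ll\delta.
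\end{equation}

Fix a smooth real function $g$ equal to $1$ on $[0,\frac12]$ and to $0$ on
$[1,\infty)$, and put $U_f(x)=\sum_n\lambda_f(n^2)n^{-1}g(n/x)$. By Mellin
inversion and a shift to the line on which $Z_f$ has argument of real part
$\frac34$, \eqref{convex} gives
\[
U_f(x_1)=Z_f(1)+O\big(x_1^{-1/4}q^{1/4+\varepsilon}\big)=Z_f(1)+o(1),
\]
uniformly in $f$. The function $x^{-1}(g(x/x_1)-g(x/y))$ is supported on
$[y/2,x_1]$ and has derivative $O(x^{-2})$. Partial summation and \eqref{int}
therefore give $\|U_f(x_1)-U_f(y)\|\ll\delta$. Since $Z_f(1)>0$, we conclude that
\[
\big\|Z_f(1)-|U_f(y)|\big\|\leq\|Z_f(1)-U_f(y)\|\ll\delta.
\]
For $q>y$, $U_f(y)$ is a fixed real polynomial $U$ in the $\lambda_f(p)$ with
$p\leq y$. By the Weierstrass approximation theorem there is a polynomial $\phi$
with $|U|\leq\phi\leq|U|+\delta$ when all the variables lie in $[-2,2]$. This
$\phi$ has the required properties.
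\end{proof}

From now on $\phi$ is this polynomial. By \eqref{rs}, Lemma \ref{weight} and
Cauchy's inequality, for large $q$ every subset $\mathcal A\subset S_2^*(q)$
satisfies
\begin{equation}\label{count}
\frac{|\mathcal A|}{|S_2^*(q)|}=\sum_{f\in\mathcal A}w_f\phi_f+O(\delta),
\end{equation}
with an absolute implied constant. By \eqref{weil} we have
$\sum^h_f\phi_f=\E[\phi]+o(1)$, so the choice $\mathcal A=S_2^*(q)$ shows that
$\E[\phi]=1+O(\delta)$.

\subsection{Deduction of Theorem \ref{main}}

Fix $k\geq0$. As in \cite[Section 9.2]{B}, we mollify the conjugate of the
derivative, multiplied by the root number:
\[
Y_f=\frac{\varepsilon_{f.\chi}}{(-\LL)^k}\,
\overline{L^{(k)}(f.\chi,\tfrac12)}\,M_\chi
=\frac{d^k}{da^k}\bigg(\frac{\gamma(\alpha)}{\gamma(-\alpha)}
L_\chi(\alpha)M_\chi\bigg)\bigg|_{a=0}.
\]
The second equality follows from \eqref{fe}. Replacing $\chi$ by $\cb$ in the last
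expression gives $\overline{Y_f}$. Now $\gamma(\alpha)/\gamma(-\alpha)=e^a+o(1)$
does not depend on $f$. So Lemmas \ref{first} and \ref{second}, with Cauchy's
integral formula on the circles $|a|=1$ and $|b|=2$, show that as $q\to\infty$,
\[
\sumh_f\phi_fY_f\to\E[\phi],\qquad\sumh_f\phi_fY_f^2\to\E[\phi],\qquad
\sumh_f\phi_f|Y_f|^2\to(1+V_k)\E[\phi].
\]
Here, after the substitution $t\mapsto1-t$,
\[
V_k=\int_0^1\int_0^\infty\big(t^kF'(x)+kt^{k-1}F(x)\big)^2dx\,dt.
\]
As $2(\re Y_f)^2=|Y_f|^2+\re(Y_f^2)$, we deduce that
\[
\sumh_f\phi_f(\re Y_f)^2\to\big(1+\tfrac12V_k\big)\E[\phi].
\]

Let $\nu=(1+\frac12V_k)^{-1}$, and let $\mathcal A$ be the set of $f$ with
$L^{(k)}(f.\chi,\frac12)=0$. Since $Y_f=0$ on $\mathcal A$ and $\phi_f\geq0$ for
all $f$,
\[
\sum_{f\in\mathcal A}w_f\phi_f\leq\sumh_f\phi_f(1-\nu\re Y_f)^2
=(1-\nu)\E[\phi]+o(1).
\]
We insert this in \eqref{count}, let $q\to\infty$, and then let $\delta\to0$. The
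result is
\begin{equation}\label{final}
p_{k,\chi}\geq\big(1+\tfrac12V_k\big)^{-1}.
\end{equation}

It remains to choose $F$. The functional $V_k$ is continuous for the norm
$(\int_0^\infty(F^2+F'^2)\,dx)^{1/2}$, and $\theta<\frac12$ is arbitrary. By
approximation, \eqref{final} therefore holds for any $F$ which is smooth on
$[0,\frac12]$, has $F(0)=1$ and vanishes for $x\geq\frac12$.

For $k=0$, the choice $F(x)=1-2x$ gives $V_0=2$, so $p_{0,\chi}\geq\frac12$. For
$k\geq1$, put $\kappa=k\sqrt{(2k+1)/(2k-1)}$. Expanding the square gives
\[
V_k=\frac1{2k+1}\int_0^{1/2}\big(F'^2+\kappa^2F^2\big)dx-\frac12.
\]
As in \cite{MV,BM}, we take $F(x)=\sinh(\kappa(\frac12-x))/\sinh(\kappa/2)$. Then
$F''=\kappa^2F$, so the integral equals $-F'(0)=\kappa\coth(\kappa/2)$. Thus
\[
V_k=\frac k{\sqrt{4k^2-1}}\coth\frac\kappa2-\frac12=\frac1{16k^2}+O(k^{-4}),
\]
and in particular $V_1<0.32556$, $V_2<0.1009$ and $V_3<0.0371$. Substituting in
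\eqref{final} proves Theorem \ref{main}.\qed

\end{document}
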